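\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calT}{\mathcal T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Harper operators and the Haagerup property]
{Eigenvalues of generalized Harper operators and the Haagerup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

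\begin{abstract}
Let $\calH$ be the smallest class of groups that contains all countable groups with the Haagerup property and is closed under extensions and directed unions. We prove that for every $G\in\calH$ and every algebraic multiplier $\sigma$ on $G$, each matrix over the twisted group algebra $\Qbar(G,\sigma)$ has only algebraic eigenvalues on $l^2(G)^d$. The multiplier need not be rational, and the group is not assumed to be sofic. The conjugates of an eigenvalue over the field of coefficients are eigenvalues of the same multiplicity, which bounds its degree. The same holds for an extension of a sofic group by a group in $\calH$, provided that $\sigma$ is trivial on the kernel. The proof expresses the von Neumann dimension of a kernel, with an explicit error, through ranks of finite submatrices selected by a Gaussian process.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the arithmetic of the point spectrum of periodic magnetic operators on graphs. When a discrete group $G$ acts freely on a graph with finite quotient, the Harper operator and the discrete magnetic Laplacian can be written as matrices over a twisted group algebra $\C(G,\sigma)$. The multiplier $\sigma$ records the magnetic field.

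Following Dodziuk, Mathai and Yates \cite{DMY}, one says that $G$ has the \emph{$\sigma$-multiplier algebraic eigenvalue property} if all matrices over $\Qbar(G,\sigma)$ have only algebraic eigenvalues. Here $\sigma$ is assumed \emph{algebraic}, that is, its values lie in the field $\Qbar$ of algebraic numbers. Theorem 1.1 of \cite{DMY} establishes the property for all algebraic $\sigma$ when $G$ is finitely generated amenable, free, or a surface group. It also does so for \emph{rational} $\sigma$ (those with $\sigma^r=1$ for some $r\ge1$) when $G$ lies in the class $\calK$ generated from free and amenable groups by directed unions and extensions with amenable quotient.

Later progress has concerned the trivial multiplier, for which the problem was posed in \cite{DLMSY}. Thom \cite{Thom} solved it for sofic groups. Jaikin-Zapirain \cite{JZ} proved that over a sofic group the von Neumann dimension of a kernel does not depend on how the coefficients are embedded in $\C$. There are analogous results for locally indicable groups \cite{JL} and for a class of groups built from graphs of groups \cite[\S8]{Graphs}.

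Combined with \cite[\S4 and Theorem 6.2]{DMY}, the theorems on sofic groups settle two twisted cases. One is that of a rational multiplier whose finite central extension is sofic. The other is that of a multiplier pulled back from a finitely generated amenable quotient with sofic kernel. They do not reach a general algebraic multiplier, because the twisted representation is then a single fibre, of measure zero, in the regular representation of an infinite central extension. Moreover, the determinant bound on which they rest fails for some groups \cite{OpenAI}.

Let $\calH$ be the smallest class that contains the countable groups with the Haagerup property and is closed under extensions and directed unions. It strictly contains $\calK$; examples are given in section \ref{sec:aep}. Our results can be summarized as follows.

\begin{theorem}[Proposition \ref{prop:eigen} and Theorem \ref{thm:extension}]\label{thm:main}
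Let $\sigma$ be a multiplier on a discrete group $G$, let $K\subset\C$ be a subfield containing its values, and let $A\in M_d(K(G,\sigma))$ act on $l^2(G)^d$. Suppose that
\begin{enumerate}
\item $G\in\calH$, or more generally
\item $G$ has a sofic normal subgroup $N$ such that $G/N\in\calH$ and $\sigma=1$ on $N\times N$.
\end{enumerate}
Then every eigenvalue $\lambda$ of $A$ is algebraic over $K$. Every conjugate of $\lambda$ over $K$ is an eigenvalue with the same von Neumann multiplicity, and
\[
 [K(\lambda):K]\cdot\dim_G\ker(A-\lambda)\le d .
\]
In particular, every group in $\calH$ has the $\sigma$-multiplier algebraic eigenvalue property for every algebraic multiplier $\sigma$.
\end{theorem}

This contains both parts of \cite[Theorem 1.1]{DMY} and removes the rationality hypothesis from the second. It applies, for instance, to all lattices in $SO(n,1)$ and $SU(n,1)$, to lattices in products of trees, to braid groups and to Thompson's groups.

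The main step is Theorem \ref{thm:approx}. For a group with the Haagerup property it approximates $\dim_G\ker A$ by an average of differences of nullities of finite submatrices of $A$. The error is independent of $\sigma$ and of the values of the coefficients of $A$. Nullities of finite matrices are unchanged by automorphisms of $\C$, and the theorem follows. The submatrices are selected by a random height function on the group, which is introduced in section \ref{sec:heights}.

Several ingredients are borrowed. The dimension counts are modelled on Elek's argument for amenable groups \cite{Elek}, which is also used in \cite{DLMSY,DMY}. Here it is combined with the mass transport principle \cite{BLPS}. The invariant measures of section \ref{sec:heights} are those underlying the Brown--Resnick fields of Kabluchko, Schlather and de Haan \cite{KSH}. The Haagerup property has been characterized through Gaussian skew products in \cite{DZ} and through invariant percolation in \cite{MR}. What makes the argument work is a comparison of two such measures, one with drift and one without: a sublevel set for the first meets a superlevel set for the second in a finite set.

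The natural remaining statement is that \emph{every} sofic group has the property for every algebraic multiplier. We neither prove nor disprove this. Our method gives nothing new for groups with property (T), since their conditionally negative definite functions are bounded.

\section{Magnetic translations and von Neumann dimension}\label{sec:magtrans}

A \emph{multiplier} on $G$ is a normalized $2$-cocycle $\sigma\colon G\times G\to U(1)$. It defines unitary operators on $l^2(G)$ by
\[
 L_g\delta_h=\sigma(g,h)\delta_{gh},\qquad R_g\delta_h=\sigma(h,g)\delta_{hg}.
\]
The cocycle identity shows that $L_gL_h=\sigma(g,h)L_{gh}$, that $R_hR_g$ is a scalar multiple of $R_{gh}$, and that every $L_g$ commutes with every $R_h$.

If the subfield $K\subset\C$ contains the values of $\sigma$, then $K(G,\sigma)$ is the $K$-linear span of the $L_g$. A matrix over it is a finite sum $A=\sum_g A(g)L_g$, where the $A(g)$ are matrices over $K$. Its \emph{support} is the set of $g$ with $A(g)\neq0$. See \cite[\S2]{DMY} for the unitary equivalence of such operators with sums of right magnetic translations, and for Harper operators on graphs.

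For a bounded operator $B$ on $l^2(G)^d$ we write $B(g,h)\in M_d(\C)$ for its blocks. The orthogonal projection onto a closed subspace $E$ is denoted by $P_E$. If $E$ is invariant under all $R_g$, its von Neumann dimension is
\[
 \dim_G E=\Tr P_E(1,1),
\]
which vanishes only for $E=0$. For a matrix $A$ over $\C(G,\sigma)$, possibly rectangular, put
\[
 \kappa(A)=\dim_G\ker A .
\]

\begin{lemma}\label{lem:subgroup}
If the support of $A$ lies in a subgroup $G_0$, then $\kappa(A)$ is the same whether it is computed over $G$ or over $G_0$.
\end{lemma}

\begin{proof}
The operator $A$ respects the orthogonal decomposition of $l^2(G)$ according to the cosets $G_0g$. Hence so does $P_{\ker A}$, and its block at $(1,1)$ is determined by the summand $l^2(G_0)$.
\end{proof}

We also need the dimension of a random subspace. Let $G$ be countable and act on a $\sigma$-finite measure space $(\Omega,\mu)$ by measure preserving maps $\theta_g$. By a \emph{field of operators} we mean a uniformly bounded, weakly measurable family $B(f)$, $f\in\Omega$, of operators on $l^2(G)^d$ such that
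\[
 B(\theta_gf)=R_g^{-1}B(f)R_g\qquad\text{for all }g\in G.
\]
A matrix over $\C(G,\sigma)$ is a constant field. A \emph{field of subspaces} is a family $E(f)$ of closed subspaces whose projections form a field of operators. We set
\[
 \dim_\mu E=\int_\Omega\Tr P_{E(f)}(1,1)\,d\mu(f)\in[0,\infty].
\]
This is monotone in $E$ and additive over orthogonal sums.

Kernels, closures of images, intersections and polar decompositions of fields are again fields. Indeed, the corresponding projections and partial isometries are strong limits of expressions obtained by continuous functional calculus.

\begin{lemma}\label{lem:dim}
Let $E$ be a field of subspaces.
\begin{enumerate}
\item For every field of operators $B$,
\[
 \dim_\mu E=\dim_\mu(E\cap\ker B)+\dim_\mu\overline{BE}.
\]
\item Suppose that $E(f)\subset F\cap l^2(\Lambda(f))^d$ for all $f$, where $F$ is a fixed closed subspace invariant under all $R_g$, and $\Lambda(f)\subset G$ depends measurably on $f$. If $\mu\{f:1\in\Lambda(f)\}$ is finite, then
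\[
 \dim_\mu E\le\mu\{f:1\in\Lambda(f)\}\cdot\dim_G F .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be the partial isometry in the polar decomposition of $BP_E$. Then $J^*J$ projects onto $E\ominus(E\cap\ker B)$, and $JJ^*$ projects onto $\overline{BE}$. The blocks $J(\theta_{g^{-1}}f)(g,1)$ and $J(f)(1,g^{-1})$ differ by a scalar of modulus one. By the invariance of $\mu$,
\[
 \sum_{g\in G}\int\|J(f)(g,1)\|_{HS}^2\,d\mu(f)=\sum_{g\in G}\int\|J(f)(1,g^{-1})\|_{HS}^2\,d\mu(f).
\]
The two sides are the dimensions of the ranges of $J^*J$ and $JJ^*$.

(2) If $\Pi$ is the projection onto $l^2(\Lambda(f))^d$, then $P_E=\Pi P_E\Pi\le\Pi P_F\Pi$. Take the trace of the block at $(1,1)$ and integrate.
\end{proof}

When $\Omega$ is a point, part (1) is the usual rank--nullity formula for $\dim_G$. It holds in the same way for operators from $l^2(G)^d$ to $l^2(G)^{d'}$.

\section{Algebraic eigenvalue property and the class $\calH$}\label{sec:aep}

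\begin{definition}
A countable group $Q$ has the \emph{Haagerup property} if there is a function $\psi\colon Q\to[0,\infty)$ with the following properties:
\begin{enumerate}
\item $\psi(1)=0$ and $\psi(x^{-1})=\psi(x)$;
\item $\sum_{i,j}c_ic_j\psi(x_ix_j^{-1})\le0$ whenever $x_i\in Q$ and the real numbers $c_i$ sum to zero;
\item the set $\{\psi\le r\}$ is finite for every $r$.
\end{enumerate}
The class $\calH$ is the smallest class that contains all such groups, contains $G$ whenever it contains a normal subgroup $N$ and the quotient $G/N$, and is closed under directed unions.
\end{definition}

The Haagerup property clearly passes to subgroups. Adding $2$ to $\psi$ away from the identity preserves (1)--(3), so we shall always assume that
\begin{equation}\label{eq:gap}
 \psi(x)\ge2\qquad\text{for }x\ne1 .
\end{equation}

\begin{remark}
Countable amenable groups, countable free groups, finitely generated Coxeter groups, discrete subgroups of $SO(n,1)$ and $SU(n,1)$, and groups acting metrically properly on CAT(0) cube complexes have the Haagerup property \cite{CCJJV}. So do countable subgroups of $GL_2$ over a field \cite{GHW} and Thompson's groups $F$, $T$ and $V$ \cite{Farley}. Extensions add all virtually poly-free groups, such as the braid groups. They also add groups without the Haagerup property, such as $\Z^2\rtimes SL_2(\Z)$.
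\end{remark}

\begin{remark}
Free and amenable groups are directed unions of their countable subgroups, so $\calK\subset\calH$. The inclusion is strict, because no group in $\calK$ contains $F_2\times F_2$. Indeed, if a group contains $F_2\times F_2$, then a normal subgroup with amenable quotient meets each factor in a nonabelian free group, and so contains $F_2\times F_2$ as well.

Thompson's group $T$ is an example that is not reached by pulling multipliers back from amenable quotients. It is simple and not amenable, and $H_2(T;\Z)\cong\Z^2$ \cite{GS}. It therefore carries algebraic multipliers whose classes have infinite order, and none of these comes from an amenable quotient.
\end{remark}

The property that we shall carry through extensions is stronger than the algebraicity of eigenvalues. Call a field automorphism $\alpha$ of $\C$ \emph{admissible} for $\sigma$ if $\alpha\circ\sigma$ takes values in $U(1)$. For a matrix $A$ over $\C(G,\sigma)$, let $A^\alpha$ be the matrix over $\C(G,\alpha\circ\sigma)$ with coefficients $\alpha(A(g))$.

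\begin{definition}
Let $\alpha$ be admissible for $\sigma$. The pair $(G,\sigma)$ is \emph{$\alpha$-invariant} if $\kappa(A^\alpha)=\kappa(A)$ for every matrix $A$ over $\C(G,\sigma)$.
\end{definition}

It is enough to check this for square matrices, since one can add zero rows or columns. By Lemma \ref{lem:subgroup}, the property passes to subgroups, and it holds for $G$ if it holds for all finitely generated subgroups of $G$. It holds for the trivial group by linear algebra.

The following deduction is the same as in the untwisted case; compare \cite{JZ} and \cite[\S8]{Graphs}.

\begin{proposition}\label{prop:eigen}
Let $K\subset\C$ be a subfield containing the values of $\sigma$, and suppose that $(G,\sigma)$ is $\alpha$-invariant for all $\alpha\in\Aut(\C/K)$. Then the conclusions of Theorem \ref{thm:main} hold for every $A\in M_d(K(G,\sigma))$.
\end{proposition}

\begin{proof}
Let $\lambda$ be an eigenvalue, and put $\delta=\kappa(A-\lambda)>0$. For $\alpha\in\Aut(\C/K)$ we have $\alpha\circ\sigma=\sigma$ and $(A-\lambda)^\alpha=A-\alpha(\lambda)$. So every point of the orbit of $\lambda$ is an eigenvalue of multiplicity $\delta$.

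For distinct $\lambda_1,\dots,\lambda_r$, the sum map $\bigoplus_j\ker(A-\lambda_j)\to l^2(G)^d$ is injective. By rank--nullity, $\sum_j\kappa(A-\lambda_j)\le d$. The orbit therefore has at most $d/\delta$ elements.

If $\lambda$ were transcendental over $K$, we could complete it to a transcendence basis of $\C$ over $K$, and the orbit would contain $\lambda+\Z$. Hence $\lambda$ is algebraic over $K$. Its orbit then consists of its $[K(\lambda):K]$ conjugates.
\end{proof}

\section{Random height functions}\label{sec:heights}

Let $Q$ be a countable group with the Haagerup property, and fix $\psi$ satisfying \eqref{eq:gap}. Conditional negative definiteness says that the kernel
\[
 C(x,y)=\tfrac12\bigl(\psi(x)+\psi(y)-\psi(xy^{-1})\bigr)
\]
is positive semidefinite. Let $X=(X(x))_{x\in Q}$ be a centered real Gaussian process with covariance $C$. Thus
\[
 X(1)=0,\qquad \E\bigl(X(x)-X(y)\bigr)^2=\psi(xy^{-1}).
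\]

The group $Q$ acts on $\R^Q$ by $(\theta_zf)(x)=f(xz)$. For $c\ge0$ define a $\sigma$-finite measure $\mu_c$ on $\R^Q$ by
\[
 \int\Phi\,d\mu_c=\int_\R\E\,\Phi\bigl(t+X+\tfrac c2\psi\bigr)\,e^{ct}\,dt
\]
for Borel functions $\Phi\ge0$. Under $\mu_c$, the value $t=f(1)$ has density $e^{ct}$, and $f-f(1)$ is an independent copy of $X+\frac c2\psi$.

The next lemma goes back to \cite{KSH}. We include the short proof.

\begin{lemma}\label{lem:invariant}
For every $c\ge0$ the measure $\mu_c$ is $Q$-invariant.
\end{lemma}

\begin{proof}
Fix $z\in Q$ and put
\[
 Y(x)=X(xz)-X(z)+\tfrac c2\bigl(\psi(xz)-\psi(z)\bigr).
\]
The substitution $u=t+X(z)+\frac c2\psi(z)$ gives
\[
 \int\Phi(\theta_zf)\,d\mu_c(f)
 =\int_\R\E\Bigl[e^{-cX(z)-c^2\psi(z)/2}\,\Phi(u+Y)\Bigr]e^{cu}\,du .
\]
The exponential inside the expectation is a probability density. With respect to it, $X$ is Gaussian with covariance $C$ and mean $-cC(\cdot,z)$. Consequently $Y$ is Gaussian with $Y(1)=0$, and $Y(x)-Y(y)$ has variance $\psi(xy^{-1})$. So $Y$ has covariance $C$. Its mean at $x$ is
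\[
 -c\bigl(C(xz,z)-C(z,z)\bigr)+\tfrac c2\bigl(\psi(xz)-\psi(z)\bigr)=\tfrac c2\psi(x).
\]
Hence $Y$ has the law of $X+\frac c2\psi$, and the integral equals $\int\Phi\,d\mu_c$.
\end{proof}

\section{Approximation by finite submatrices}\label{sec:approx}

Throughout this section
\[
 1\to N\to G\stackrel{p}{\to}Q\to1
\]
is an exact sequence of countable groups in which $Q$ has the Haagerup property. The multiplier $\sigma$ on $G$ is arbitrary, and $A\in M_d(\C(G,\sigma))$. Choose a finite symmetric set $S\subset Q$ that contains $1$ and the image of the support of $A$. Put
\[
 m=\sum_{s\in S}\psi(s).
\]
By \eqref{eq:gap}, we have $\E|X(s)|\le\psi(s)^{1/2}\le\psi(s)$ for every $s$.

For $U\subset Q$ let $H_U=l^2(p^{-1}(U))^d$, and let $\Pi_U$ be the projection onto $H_U$. We write $\Pi_x$ for $\Pi_{\{x\}}$, so that $\Pi_1$ projects onto $l^2(N)^d$. Note that $AH_U\subset H_{SU}$, and that $\Pi_xA\eta$ depends only on $\Pi_{Sx}\eta$.

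For $U,V\subset Q$ put
\[
 Z_A(U,V)=\{\eta\in H_U:\Pi_VA\eta=0\},\qquad
 q_A(U,V)=\dim_N\overline{\Pi_1Z_A(U,V)} .
\]
The second definition makes sense because $Z_A(U,V)$ is invariant under $R_h$ for $h\in N$. Thus $q_A(U,V)\in[0,d]$ measures the possible values over the identity of solutions that are supported in $U$ and satisfy the equation on $V$.

For an integer $n\ge1$ define the random sets
\begin{align*}
 U_n&=\Bigl\{x\in Q:\ -n<X(x)<\frac{1-\psi(x)}n\Bigr\},\\
 V_n&=\{x\in Q:\ X(sx)>-n\text{ for all }s\in S\}.
\end{align*}
The set $U_n$ contains $1$. It lies in the fixed finite set $\{\psi<n^2+1\}$. By \eqref{eq:gap},
\begin{equation}\label{eq:below}
 X(x)<-1/n\qquad\text{for all }x\in U_n\setminus\{1\}.
\end{equation}

\begin{theorem}\label{thm:approx}
For every $n\ge1$,
\[
 \kappa(A)-\frac{4dm}n\ \le\ \E\,q_A(U_n,V_n)\ \le\ \kappa(A)+\frac{2dm}n .
\]
\end{theorem}

We prove the two inequalities separately. In both proofs $G$ acts on $\R^Q$ through $p$, and preserves $\mu_c$ by Lemma \ref{lem:invariant}. For an interval $I\subset\R$, write $H(I)$ and $\Pi(I)$ for $H_{f^{-1}(I)}$ and $\Pi_{f^{-1}(I)}$. Since $R_gH_U=H_{Up(g)}$, these are fields in the sense of section \ref{sec:magtrans}. The same is true for the other sets built below from $f^{-1}(I)$ by left multiplication by $S$.

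\begin{lemma}\label{lem:lower}
$\E\,q_A(U_n,V_n)\ge\kappa(A)-4dm/n$.
\end{lemma}

\begin{proof}
We use the measure $\mu=\mu_c$ with $c=2/n$. Then $f=t+W$, where $W=X+\psi/n$. Put
\[
 D=\{x:f(x)\le0\},\qquad U'=\{x:W(x)<1/n\}.
\]

\emph{Step 1: many solutions are supported in $D$.} We have $\mu\{1\in D\}=1/c=n/2$. If $1\in SD\setminus D$, then $f(s)\le0<f(1)$ for some $s\in S$. By the invariance of $\mu$, and because $e^{ct}\le1$ for $t\le0$,
\[
 \mu\{f(s)\le0<f(1)\}=\mu\{f(1)\le0<f(s^{-1})\}
 \le\E\max\bigl(W(s^{-1}),0\bigr)\le2\psi(s).
\]
Hence $\mu\{1\in SD\}\le n/2+2m$.

The space $AH_D$ lies in $\overline{\im A}\cap H_{SD}$, and $\dim_G\overline{\im A}=d-\kappa(A)$. The two parts of Lemma \ref{lem:dim} give
\begin{equation}\label{eq:many}
 \dim_\mu(\ker A\cap H_D)\ \ge\ \frac{dn}2-\Bigl(\frac n2+2m\Bigr)\bigl(d-\kappa(A)\bigr)
 \ \ge\ \frac n2\,\kappa(A)-2dm .
\end{equation}

\emph{Step 2: slicing by height.} For $j\ge0$ put
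\begin{gather*}
 I_j=\bigl(-(j+1)/n,\,-j/n\bigr],\qquad
 E_j=\ker A\cap H\bigl((-\infty,-j/n]\bigr),\\
 Y_j=\overline{\Pi(I_j)E_j}.
\end{gather*}
The kernel of $\Pi(I_j)$ on $E_j$ is $E_{j+1}$. Moreover $\dim_\mu E_j\le d\,e^{-cj/n}/c$, which tends to zero. By Lemma \ref{lem:dim}(1),
\[
 \dim_\mu(\ker A\cap H_D)=\dim_\mu E_0=\sum_{j\ge0}\dim_\mu Y_j .
\]

If $t=f(1)\notin I_j$, then $\Pi_1Y_j=0$, and so $P_{Y_j}(1,1)=0$. Suppose that $t\in I_j$. Then $f(x)\le-j/n$ implies $W(x)=f(x)-t<1/n$, so $E_j\subset Z_A(U',Q)$. It follows that
\[
 Y_j\subset\overline{\Pi_1Z_A(U',Q)}\oplus H_{Q\setminus\{1\}},
\]
and therefore $\Tr P_{Y_j}(1,1)\le q_A(U',Q)$. The set $U'$ depends only on $X$, and not on $t$. Integrating and summing over $j$, we obtain
\[
 \dim_\mu(\ker A\cap H_D)\le\frac n2\,\E\,q_A(U',Q).
\]
Together with \eqref{eq:many}, this gives $\E\,q_A(U',Q)\ge\kappa(A)-4dm/n$.

\emph{Step 3: truncation.} We have $U_n=U'\cap\{X>-n\}$. Let $\eta\in Z_A(U',Q)$, and put $\eta'=\Pi_{\{X>-n\}}\eta\in H_{U_n}$. For $x\in V_n$ the vectors $\eta$ and $\eta'$ agree over $Sx$, so $\Pi_xA\eta'=\Pi_xA\eta=0$. Thus $\eta'\in Z_A(U_n,V_n)$, and $\Pi_1\eta'=\Pi_1\eta$. Hence $q_A(U_n,V_n)\ge q_A(U',Q)$.
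\end{proof}

\begin{lemma}\label{lem:upper}
$\E\,q_A(U_n,V_n)\le\kappa(A)+2dm/n$.
\end{lemma}

\begin{proof}
This time we use $\mu=\mu_0$, so that $f=t+X$ and $t$ is distributed according to Lebesgue measure. Put
\[
 D=f^{-1}\bigl((0,n]\bigr),\qquad D^\circ=\{x:Sx\subset D\},\qquad Z=Z_A(D,D^\circ).
\]

\emph{Step 1: an upper bound for $\dim_\mu Z$.} We have $AZ\subset H_{SD\setminus D^\circ}$. If $1\in SD\setminus D^\circ$, then $S$ meets both $D$ and its complement. So for some $s\in S$, exactly one of $t$ and $t+X(s)$ lies in $(0,n]$. For fixed $X$ and $s$, the set of such $t$ has length at most $2|X(s)|$. Hence $\mu\{1\in SD\setminus D^\circ\}\le2m$. Since $\mu\{1\in D\}=n$, Lemma \ref{lem:dim} gives
\begin{equation}\label{eq:few}
 \dim_\mu Z=\dim_\mu(Z\cap\ker A)+\dim_\mu\overline{AZ}\le n\,\kappa(A)+2dm .
\end{equation}

\emph{Step 2: a lower bound for $\dim_\mu Z$.} For $1\le j\le n^2$ put
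\[
 I_j=\bigl((j-1)/n,\,j/n\bigr],\qquad
 Z_j=Z\cap H\bigl((0,j/n]\bigr),\qquad
 Y_j=\overline{\Pi(I_j)Z_j},
\]
and let $Z_0=0$. The kernel of $\Pi(I_j)$ on $Z_j$ is $Z_{j-1}$, so $\dim_\mu Z=\sum_j\dim_\mu Y_j$.

Suppose that $t=f(1)\in I_j$. Let $\eta\in Z_A(U_n,V_n)$, and put $\eta'=\Pi_{\{f>0\}}\eta$. By \eqref{eq:below}, every $x\in U_n\setminus\{1\}$ satisfies $f(x)<t-1/n\le(j-1)/n$. Therefore
\[
 \eta'\in H\bigl((0,j/n]\bigr)\qquad\text{and}\qquad\Pi(I_j)\eta'=\Pi_1\eta .
\]
Now let $x\in D^\circ$. For all $s\in S$ we have $f(sx)>0$, and hence $X(sx)>-t\ge-n$. So $x\in V_n$, and $\eta'$ agrees with $\eta$ over $Sx$. This gives $\Pi_xA\eta'=\Pi_xA\eta=0$, and thus $\eta'\in Z_j$.

We have shown that $Y_j\supset\overline{\Pi_1Z_A(U_n,V_n)}$ whenever $t\in I_j$. In that case $\Tr P_{Y_j}(1,1)\ge q_A(U_n,V_n)$. Integrating over $t\in I_j$ and summing over $j$ yields
\[
 \dim_\mu Z\ge n\,\E\,q_A(U_n,V_n).
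\]
The lemma follows from this and \eqref{eq:few}.
\end{proof}

Lemmas \ref{lem:lower} and \ref{lem:upper} prove Theorem \ref{thm:approx}. It remains to identify $q_A$ for finite sets.

\begin{lemma}\label{lem:finite}
For every finite $U\subset Q$ and every $V\subset Q$ there is a finite matrix $A_{V,U}$ over $\C(N,\sigma)$ with the following properties.
\begin{enumerate}
\item If $1\in U$, then $q_A(U,V)=\kappa(A_{V,U})-\kappa(A_{V,U\setminus\{1\}})$.
\item If $\alpha$ is admissible for $\sigma$, then $(A^\alpha)_{V,U}=(A_{V,U})^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a section $r\colon Q\to G$ with $r(1)=1$. The unitary $L_{r(x)}$ maps $l^2(N)^d$ onto $H_{\{x\}}$ and commutes with $R_h$ for $h\in N$. Under these identifications, the map
\[
 \Pi_{V\cap SU}A\colon H_U\to H_{V\cap SU}
\]
becomes a finite block matrix $A_{V,U}$. Its block in position $(y,x)$ is
\[
 \sum_{g\in p^{-1}(yx^{-1})}A(g)\,L_{r(y)}^{-1}L_gL_{r(x)}
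 =\sum_{g\in p^{-1}(yx^{-1})}A(g)\,\frac{\sigma(g,r(x))}{\sigma(r(y),h_g)}\,L_{h_g},
\]
where $h_g=r(y)^{-1}g\,r(x)\in N$. This formula proves (2).

The kernel of $A_{V,U}$ is identified with $Z_A(U,V)$. The kernel of $\Pi_1$ on this space is $Z_A(U\setminus\{1\},V)$. So (1) is the rank--nullity formula over $N$.
\end{proof}

\section{The case of arbitrary multipliers}\label{sec:general}

\begin{theorem}\label{thm:extension}
Let $\sigma$ be a multiplier on $G$, let $\alpha$ be admissible for $\sigma$, and let $N$ be a normal subgroup with $G/N\in\calH$. If $(N,\sigma)$ is $\alpha$-invariant, then so is $(G,\sigma)$.
\end{theorem}

\begin{proof}
Let $\calT$ be the class of groups $Q$ such that the assertion holds for all $G,\sigma,\alpha,N$ with $G/N\cong Q$. We show that $\calT$ satisfies the three conditions defining $\calH$.

Let $Q$ be a countable group with the Haagerup property, and let $A\in M_d(\C(G,\sigma))$. Replace $G$ by the subgroup $G_0$ generated by the support of $A$, and $N$ by $N\cap G_0$. By Lemma \ref{lem:subgroup} the hypotheses are preserved, so we may assume that $G$ is countable. The matrices $A$ and $A^\alpha$ have the same support, so Theorem \ref{thm:approx} applies to both with the same $S$, $m$, $U_n$ and $V_n$. The set $U_n$ is finite. Lemma \ref{lem:finite} and the $\alpha$-invariance of $(N,\sigma)$ therefore give
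\[
 q_{A^\alpha}(U_n,V_n)=q_A(U_n,V_n)
\]
for every realization of $X$. Hence $|\kappa(A^\alpha)-\kappa(A)|\le6dm/n$ for all $n$, and $Q\in\calT$.

Suppose next that $Q$ has a normal subgroup $Q'$ with $Q'\in\calT$ and $Q/Q'\in\calT$. Let $M$ be the preimage of $Q'$ in $G$. Then $\alpha$-invariance passes from $N$ to $M$, and from $M$ to $G$. So $Q\in\calT$.

Finally, let $Q$ be a directed union of subgroups $Q_i\in\calT$. The support of any matrix over $\C(G,\sigma)$ lies in the preimage of some $Q_i$, and this preimage is $\alpha$-invariant. By Lemma \ref{lem:subgroup}, $Q\in\calT$.
\end{proof}

For part (2) of Theorem \ref{thm:main} we use the independence theorem of Jaikin-Zapirain \cite{JZ}. It states that if $N$ is a finitely generated sofic group, $k$ is a field, $\varphi_1,\varphi_2\colon k\to\C$ are embeddings, and $B$ is a matrix over $k[N]$, then
\[
 \dim_N\ker\varphi_1(B)=\dim_N\ker\varphi_2(B).
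\]
Taking $k=\C$ and using Lemma \ref{lem:subgroup}, we see that every sofic group with the trivial multiplier is $\alpha$-invariant for every $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every $\alpha\in\Aut(\C/K)$ is admissible for $\sigma$. In case (1) take $N=1$, which is $\alpha$-invariant by linear algebra. In case (2) the pair $(N,\sigma)$ is $\alpha$-invariant by the theorem just quoted. Theorem \ref{thm:extension} shows that $(G,\sigma)$ is $\alpha$-invariant, and Proposition \ref{prop:eigen} applies. The last assertion is the case $K=\Qbar$.
\end{proof}

\begin{remark}
The $\sigma$-multiplier algebraic eigenvalue property depends only on the class of $\sigma$ in $H^2(G,\Qbar\cap U(1))$ \cite[\S3]{DMY}. For that conclusion, it is therefore enough in case (2) that this class restricts to zero on $N$.
\end{remark}

Theorem \ref{thm:approx} also shows that the multiplicities of eigenvalues are determined, up to a uniform error, by the magnetic field in a bounded region.

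\begin{corollary}[Local dependence on the multiplier]
Let $G$ be a countable group with the Haagerup property, and let $S\subset G$ be a finite symmetric set containing $1$. Let $A\in M_d(\C(G,\sigma))$ and $A'\in M_d(\C(G,\sigma'))$ have the same coefficients, supported in $S$. If $\sigma=\sigma'$ on $S\times\{\psi<n^2+1\}$, then
\[
 \bigl|\dim_G\ker(A-\lambda)-\dim_G\ker(A'-\lambda)\bigr|\le\frac{6d}{n}\sum_{s\in S}\psi(s)
 \qquad\text{for all }\lambda\in\C .
\]
\end{corollary}

\begin{proof}
Take $N=1$. The operators $A-\lambda$ and $A'-\lambda$ agree on vectors supported in $\{\psi<n^2+1\}$, and this set contains $U_n$. Hence $q_{A-\lambda}(U_n,V_n)=q_{A'-\lambda}(U_n,V_n)$. Now apply Theorem \ref{thm:approx} to both operators.
\end{proof}

\end{document}
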